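\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}

\begin{document}

\title{Generic nondegeneracy of Dziobek configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $n$ and for all positive masses outside a hypersurface, every central configuration of $n$ bodies which spans a space of dimension $n-2$ is nondegenerate. This answers Smale's nondegeneracy question for this class of configurations, which includes the non-planar central configurations of five bodies in space. We also show that their number is finite for all masses outside an algebraic set of codimension two, improving Moeckel's generic finiteness theorem. Along the way we parametrize all solutions of Dziobek's equations.
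\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A system of $n$ distinct points $q_1,\dots,q_n\in\R^d$ with masses $m_i>0$ has a potential and a moment of inertia,
\[
U=\frac1a\sum_{i<j}\frac{m_im_j}{|q_i-q_j|^{a}},\qquad I=\frac1M\sum_{i<j}m_im_j|q_i-q_j|^2,\qquad M=\sum_i m_i .
\]
Here $a>0$ is a fixed rational number, and Newton's law is the case $a=1$. The critical points of $U$ on a level set of $I$ are the \emph{central configurations}. Both functions are invariant under isometries, so the infinitesimal isometries lie in the kernel of the Hessian of the restricted potential. A central configuration is \emph{nondegenerate} if this kernel contains nothing else.

A central configuration of dimension $n-1$ is a regular simplex, whatever the masses. Those of dimension $n-2$ are called \emph{Dziobek configurations}. They depend on the masses in a complicated way and undergo bifurcations. In this paper we show that they are all nondegenerate for generic masses, and that a continuum of them can exist only for masses in a set of codimension two.

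\subsection*{Finiteness and nondegeneracy}

Smale raised two questions about planar central configurations \cite{Sma71,Sma98}. Both make sense in every dimension; we refer to \cite{Moe15} for background.
\begin{itemize}
\item Are all central configurations nondegenerate for almost all masses?
\item Is the number of similarity classes of central configurations finite for all masses?
\end{itemize}
Degenerate configurations do occur for special masses \cite{Pal76}. A positive answer to the first question implies finiteness for generic masses. The converse is not formal, since a family of isolated critical points may be degenerate for every value of the parameters.

For four bodies in the plane the generic situation was analyzed by Moeckel \cite{Moe85}, and finiteness for all masses was proved by Hampton and Moeckel \cite{HM06}. For five bodies in the plane Albouy and Kaloshin \cite{AK12} proved finiteness outside an algebraic set of codimension two. The results closest to ours concern Dziobek configurations:
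\begin{itemize}
\item Moeckel \cite{Moe01} proved, for every $n$, that their number is finite outside a proper algebraic set of masses.
\item For $n=5$, Hampton and Jensen \cite{HJ11} gave an explicit exceptional set. It contains hypersurfaces.
\end{itemize}

\subsection*{Dziobek configurations}

Our first result answers the nondegeneracy question in dimension $n-2$.

\begin{maintheorem}\label{thm:A}
Let $n\geq4$. There is a proper algebraic subset of $\R^n$ such that, for all positive masses outside it, every Dziobek configuration of $n$ bodies is nondegenerate. This holds in $\R^{n-2}$ and in every larger ambient space.
\end{maintheorem}

The second result raises the codimension of the exceptional set in Moeckel's theorem from one to two.

\begin{maintheorem}\label{thm:B}
Let $n\geq4$. The positive masses which admit infinitely many similarity classes of Dziobek configurations lie in an algebraic subset of $\R^n$ of codimension at least two.
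\end{maintheorem}

To our knowledge both statements are new for every $n\geq5$. Combined with \cite{AK12}, Theorem~\ref{thm:B} shows that the Newtonian five-body problem has finitely many central configurations, counting those of all dimensions, outside a set of masses of codimension two (Corollary~\ref{cor:five}).

Our exceptional sets are not explicit, and we do not prove finiteness for all masses. We also do not settle Smale's questions in the plane for $n\geq5$. For configurations of dimension $d<n-2$ the method gives only a bound on the generic nullity (Theorem~\ref{thm:projective}).

\subsection*{Masses as parameters}

We write central configurations as the critical points of a function $F(m,q)$ and regard $F$ as a generating family over the space of masses, in the classical sense of \cite{Hor71}. The functions $u_i=\partial F/\partial m_i$ then define an isotropic map from the total critical locus to the cotangent bundle of the mass space. We use this map in two ways.
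\begin{itemize}
\item For generic masses the $u_i$ are stationary along the kernel of the Hessian. We show that a kernel vector with this property is an isometry as soon as it is induced by a projective vector field. The calculation is an infinitesimal form of the projective invariance of equilibrium stresses, which is classical in statics; see \cite{Izm09}. Since $d+2$ points in general position in $\R^d$ have no projective moduli, this leads to Theorem~\ref{thm:A}.
\item Along a continuum which persists over a hypersurface of masses, the vector $(u_i)$ moves on a straight line. We follow this line until the configuration turns into a pyramid, and obtain a contradiction there. This leads to Theorem~\ref{thm:B}.
\end{itemize}

Both arguments use a global parametrization of the solutions of Dziobek's equations \cite{Dzi00,Alb03}, given in Theorem~\ref{thm:param}. Its proof is a convexity argument of the kind familiar from matrix scaling \cite{Sin64}. For convex configurations of four bodies a related parametrization was found by Corbera, Cors and Roberts \cite{CCR19}.

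\subsection*{Conventions}

We put $\R_+=(0,\infty)$ and $[n]=\{1,\dots,n\}$. In a sum over $j$ of quantities indexed by the pair $ij$, the term $j=i$ is omitted. Since $a$ is rational, the sets of configurations and masses considered below are semialgebraic. We use the following standard facts \cite[\S\S2.8, 2.9, 9.3, 9.6]{BCR98}.
\begin{itemize}
\item A semialgebraic set is a finite disjoint union of Nash (that is, semialgebraic and real analytic) submanifolds. It has the same dimension as its Zariski closure.
\item The critical values of a Nash map to a Nash manifold of dimension $k$ form a semialgebraic set of dimension less than $k$.
\item For a semialgebraic map defined on $S$, the points with infinite fiber form a semialgebraic set of dimension less than $\dim S$.
\end{itemize}

\section{Central configurations}

In this section we remove the constraint on $I$ and describe the kernel of the Hessian for generic masses.

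\subsection{Normalization}

Let $X\subset(\R^d)^n$ be the set of configurations without collisions, and write $R_{ij}=|q_i-q_j|^2$. For $R>0$ set
\[
\phi(R)=R+\frac2aR^{-a/2}-1-\frac2a,\qquad\text{so that}\qquad \phi'(R)=1-R^{-a/2-1}.
\]
We have $\phi''>0$. The function $\phi$ is nonnegative, vanishes only at $R=1$, and tends to $+\infty$ at both ends of $\R_+$. Define
\[
F(m,q)=\sum_{i<j}m_im_j\phi(R_{ij}),\qquad u_i=\frac{\partial F}{\partial m_i}=\sum_j m_j\phi(R_{ij}).
\]

\begin{definition}
A \defterm{normalized central configuration} for the masses $m$ is a critical point of $F(m,\cdot)$ on $X$. We denote the Hessian of $F(m,\cdot)$ at such a point by $H$.
\end{definition}

\begin{lemma}\label{lm:normalization}
A normalized central configuration is central, and every central configuration has a unique positive multiple which is normalized. At a normalized central configuration, $\ker H$ is the kernel of the Hessian of $U$ restricted to the level set of $I$.
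\end{lemma}
\begin{proof}
Write $q=\varrho\hat q$ with $\varrho>0$ and $I(\hat q)=1$. Up to a constant, $F=2\varrho^{-a}U(\hat q)+M\varrho^2$. So $q$ is critical exactly when $\hat q$ is critical for $U|_{I=1}$ and $\varrho^{a+2}=aU(\hat q)/M$. At such a point the mixed derivatives in $\varrho$ and $\hat q$ vanish, and $\partial^2F/\partial\varrho^2>0$.
\end{proof}

Put $\omega_{ij}=m_im_j\phi'(R_{ij})$. The equations of a normalized central configuration are
\begin{equation}\label{eq:equilibrium}
\sum_j\omega_{ij}(q_i-q_j)=0\qquad(i\in[n]).
\end{equation}
A variation $\dot q\in(\R^d)^n$ at fixed masses induces the variations
\begin{equation}\label{eq:variations}
\dot R_{ij}=2(q_i-q_j)\cdot(\dot q_i-\dot q_j),\qquad
\dot\omega_{ij}=m_im_j\phi''(R_{ij})\dot R_{ij},\qquad
m_i\dot u_i=\sum_j\omega_{ij}\dot R_{ij}.
\end{equation}
It belongs to $\ker H$ exactly when
\begin{equation}\label{eq:kernel}
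\sum_j\dot\omega_{ij}(q_i-q_j)+\sum_j\omega_{ij}(\dot q_i-\dot q_j)=0\qquad(i\in[n]).
\end{equation}

\subsection{Generic masses}

\begin{lemma}\label{lm:generic}
There is a semialgebraic set $\Delta_d\subset\R^n_+$ of dimension less than $n$ with the following property. If $m\notin\Delta_d$, if $q\in X$ is a normalized central configuration for $m$, and if $\dot q\in\ker H$, then $\dot u_i=0$ for all $i$.
\end{lemma}
\begin{proof}
Let $\cC\subset\R^n_+\times X$ be the set of solutions of \eqref{eq:equilibrium}. Decompose it into finitely many Nash submanifolds. Let $\Delta_d$ be the union of the sets of critical values of their projections to $\R^n_+$.

Let $(m,q)\in\cC$ with $m\notin\Delta_d$. The submanifold through this point has a tangent vector of the form $(e_i,v)$, where $e_i$ is the $i$th coordinate vector. Differentiating the equation $d_qF=0$ along it gives $H(v,\cdot)+d_qu_i=0$. Evaluating on $\dot q$ we get $\dot u_i=-H(v,\dot q)=0$.
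\end{proof}

\section{Projective deformations}

In this section we show that, for generic masses, projective transformations cannot make a central configuration degenerate. The dimension $d$ is arbitrary.

\subsection{An identity for kernel vectors}

\begin{definition}
A variation $\dot q$ is \defterm{projective} if $\dot q_i=b+Aq_i+\ell(q_i)q_i$ for all $i$, where $b\in\R^d$, $A$ is an endomorphism of $\R^d$ and $\ell$ is a linear form on $\R^d$.
\end{definition}

\begin{proposition}\label{prop:identity}
Let $q$ be a normalized central configuration and let $\dot q\in\ker H$ be projective. Then
\[
\sum_{i<j}m_im_j\phi''(R_{ij})\dot R_{ij}^2=-\sum_i m_i\,\ell(q_i)\,\dot u_i .
\]
\end{proposition}
\begin{proof}
Put $\ell_i=\ell(q_i)$. By \eqref{eq:equilibrium}, the sum $\sum_j\omega_{ij}(f(q_i)-f(q_j))$ vanishes for every affine map $f$. Using this together with $\ell_iq_i-\ell_jq_j=\ell_j(q_i-q_j)+(\ell_i-\ell_j)q_i$, we obtain
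\[
\sum_j\omega_{ij}(\dot q_i-\dot q_j)=\sum_j\omega_{ij}\ell_j(q_i-q_j)=\sum_j\omega_{ij}(\ell_i+\ell_j)(q_i-q_j).
\]
Thus \eqref{eq:kernel} reads $\sum_j\omega'_{ij}(q_i-q_j)=0$, where $\omega'_{ij}=\dot\omega_{ij}+(\ell_i+\ell_j)\omega_{ij}$ is symmetric in $i$ and $j$. Taking the scalar product with $2\dot q_i$ and summing over $i$ gives $\sum_{i<j}\omega'_{ij}\dot R_{ij}=0$. By \eqref{eq:variations} this is the stated identity.
\end{proof}

\subsection{A bound on the nullity}

An \defterm{affine dependency} of points $q_i$ is a vector $\delta$ with $\sum\delta_i=0$ and $\sum\delta_iq_i=0$. If $d+2$ points span $\R^d$ affinely, their affine dependencies form a line. We call the points a \defterm{frame} if a generator of this line has no zero coordinate.

\begin{lemma}\label{lm:frame}
If $b+Aq_i+\ell(q_i)q_i=0$ at all points of a frame, then $b$, $A$ and $\ell$ are zero.
\end{lemma}
\begin{proof}
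Let $\delta$ generate the affine dependencies. Summing the equations with weights $\delta_i$ gives $\sum\delta_i\ell(q_i)q_i=0$. We also have $\sum\delta_i\ell(q_i)=0$. Hence $(\delta_i\ell(q_i))_i$ is an affine dependency, and so is a multiple of $\delta$. Therefore $\ell$ is constant on the frame, so $\ell=0$. Then $b+Aq_i=0$ on an affinely spanning set, so $b=0$ and $A=0$.
\end{proof}

\begin{theorem}\label{thm:projective}
Let $m\notin\Delta_d$ and let $q$ be a normalized central configuration for $m$ which spans $\R^d$ affinely.
\begin{enumerate}
\item Every projective variation in $\ker H$ is an infinitesimal isometry.
\item If some $d+2$ of the bodies form a frame, the quotient of $\ker H$ by the infinitesimal isometries has dimension at most $d(n-d-2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\dot q\in\ker H$ be projective. Lemma~\ref{lm:generic}, Proposition~\ref{prop:identity} and the inequality $\phi''>0$ give $\dot R_{ij}=0$ for all $i,j$. After translating we may assume that $q_1=\dot q_1=0$. Then $q_i\cdot\dot q_j+q_j\cdot\dot q_i=0$ for all $i,j$. Since the $q_i$ span $\R^d$, the assignment $q_i\mapsto\dot q_i$ extends to a skew-symmetric linear map. This proves (1).

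In the situation of (2), the projective variations form a subspace of dimension $d(d+2)$ by Lemma~\ref{lm:frame}. By (1), the quotient in question injects into the quotient of $(\R^d)^n$ by this subspace.
\end{proof}

\section{Dziobek's equations}

In this section we describe the solutions of Dziobek's equations. In particular, we bound the dimension of the set of Dziobek configurations which are not frames.

\subsection{The equations}

The inverse function of $\phi'$ is
\[
g\colon(-\infty,1)\longrightarrow\R_+,\qquad g(s)=(1-s)^{-2/(a+2)}.
\]
It satisfies $g'>0$ and $g(0)=1$. Let $B$ be a finite set. \defterm{Dziobek's equations} for $m\in\R_+^B$, $x\in\R^B$ and $c\in\R$ are the conditions
\begin{equation}\label{eq:dziobek}
x_ix_j<1\quad(i\neq j),\qquad \sum_i m_ix_i=0,\qquad \sum_j m_jx_j\,g(x_ix_j)=c\quad(i\in B).
\end{equation}
The next lemma is classical \cite{Dzi00,Moe01,Alb03}. We prove it in order to fix the signs.

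\begin{lemma}\label{lm:dziobek}
Let $q$ be a normalized Dziobek configuration for the masses $m$. There is a solution $(m,x,c)$ of \eqref{eq:dziobek} with $B=[n]$ such that $R_{ij}=g(x_ix_j)$, the vector $\delta=(m_ix_i)_i$ generates the affine dependencies of $q$, and $\omega_{ij}=\delta_i\delta_j$.
\end{lemma}
\begin{proof}
Let $\delta$ generate the affine dependencies. Extend $(\omega_{ij})$ to a symmetric matrix with zero row sums. By \eqref{eq:equilibrium} each row is an affine dependency, so $\omega_{ij}=\kappa\delta_i\delta_j$ for some $\kappa\in\R$. Expanding the squares shows that $\sum_j\delta_jR_{ij}$ equals $\sum_{k=1}^n\delta_k|q_k|^2$, which is independent of $i$. It follows that
\[
\sum_{i\neq j}\delta_i\delta_j(R_{ij}-1)=\sum_i\delta_i^2>0 .
\]
In particular, some $R_{ij}$ differs from $1$. Since $\omega_{ij}$ has the sign of $R_{ij}-1$, we get
\[
\kappa\sum_i\delta_i^2=\sum_{i\neq j}\omega_{ij}(R_{ij}-1)>0.
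\]
Rescale $\delta$ so that $\kappa=1$ and put $x_i=\delta_i/m_i$. Then $\phi'(R_{ij})=x_ix_j$, and the remaining assertions follow.
\end{proof}

A general solution of \eqref{eq:dziobek} need not come from a configuration, because the numbers $g(x_ix_j)$ need not be squared Euclidean distances. It will be important to keep these additional solutions.

\subsection{The space of solutions}

Assume that $|B|\geq3$ and put
\[
\cX_B=\{x\in(\R\setminus\{0\})^B\mid x_ix_j<1\text{ for }i\neq j\}.
\]
Let $\cV_B$ be the set of solutions $(m,x,c)$ of \eqref{eq:dziobek} with $x\in\cX_B$. For $m\in\R_+^B$ and $x\in\cX_B$ define a linear operator $Q$ on $\R^B$ by
\begin{equation}\label{eq:Q}
(Q\eta)_i=\sum_jw_{ij}(\eta_i+\eta_j),\qquad w_{ij}=m_im_j(x_ix_j)^2g'(x_ix_j)>0 .
\end{equation}
We have $\eta\cdot Q\eta=\sum_{i<j}w_{ij}(\eta_i+\eta_j)^2$. As $|B|\geq3$, the map $\eta\mapsto(\eta_i+\eta_j)_{i<j}$ is injective. Hence $Q$ is invertible.

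\begin{definition}
Let $\delta\in\R^B$ satisfy $\sum\delta_i=0$, and let $c\in\R$. The pair $(\delta,c)$ is \defterm{admissible} if there are numbers $T_{ij}=T_{ji}>0$, for $i\neq j$, such that $\delta_i\delta_j(T_{ij}-1)>0$ for all $i\neq j$ and $\sum_j\delta_jT_{ij}=c$ for all $i$.
\end{definition}

\begin{theorem}\label{thm:param}
The set $\cV_B$ is a Nash manifold of dimension $|B|$. The map $(m,x,c)\mapsto(\delta,c)$, where $\delta_i=m_ix_i$, is a Nash diffeomorphism from $\cV_B$ onto the set of admissible pairs. This set is open in $\{\sum\delta_i=0\}\times\R$.
\end{theorem}
\begin{proof}
Use $(\delta,x,c)$ as coordinates in place of $(m,x,c)$. Positivity of the masses becomes the open condition $\delta_ix_i>0$. On the hyperplane $\sum\delta_i=0$ the set $\cV_B$ is cut out by the functions
\[
E_i=\delta_i\Bigl(\sum_j\delta_j\,g(x_ix_j)-c\Bigr).
\]
If $\delta$ and $c$ are fixed and $\dot x_i=\eta_ix_i$, then $\dot E=Q\eta$. By the implicit function theorem, $\cV_B$ is a Nash manifold with local coordinates $(\delta,c)$. Every pair in the image is admissible, with $T_{ij}=g(x_ix_j)$. It remains to show that an admissible pair has exactly one preimage.

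Fix such a pair and a choice of the $T_{ij}$. Let $\epsilon_i$ be the sign of $\delta_i$ and write $x_i=\epsilon_ie^{\xi_i}$. Let $h_{ij}$ be a primitive of
\[
h'_{ij}(\tau)=\delta_i\delta_j\bigl(g(\epsilon_i\epsilon_je^\tau)-T_{ij}\bigr),
\]
defined for $\tau<0$ if $\epsilon_i=\epsilon_j$, and for all $\tau$ otherwise. The function $h'_{ij}$ is strictly increasing. It has a zero, because $g(\epsilon_i\epsilon_je^\tau)$ runs through $(1,\infty)$ in the first case and through $(0,1)$ in the second. So $h_{ij}$ is strictly convex, is bounded below, and tends to $+\infty$ as $|\tau|\to\infty$. If $\epsilon_i=\epsilon_j$, it extends continuously to $\tau=0$, since $2/(a+2)<1$, and its derivative tends to $+\infty$ there.

Consider
\[
G(\xi)=\sum_{i<j}h_{ij}(\xi_i+\xi_j)
\]
on the closed convex set defined by $\xi_i+\xi_j\leq0$ for all $i\neq j$ with $\epsilon_i=\epsilon_j$. This function is continuous, proper, bounded below and strictly convex, so it has a unique minimum. At a boundary point its derivative in the direction $-(1,\dots,1)$ is $-\infty$. Hence the minimum is an interior point, and it is the only critical point. Finally, $\partial G/\partial\xi_i=E_i$.
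\end{proof}

\subsection{Pyramids}

Let $\cP$ be the set of solutions $(m,x,c)$ of \eqref{eq:dziobek}, with index set $[n]$, for which $x\neq0$ and some coordinate of $x$ vanishes. In a configuration, $x_k=0$ means that the $k$th body is at unit distance from all the others.

\begin{lemma}\label{lm:pyramid}
Let $(m,x,c)\in\cP$ and $B=\{i\mid x_i\neq0\}$. Then $c=0$, $|B|\geq3$ and $(m|_B,x|_B,0)\in\cV_B$. Consequently $\dim\cP\leq n-1$.
\end{lemma}
\begin{proof}
For $k\notin B$ the $k$th equation gives $c=\sum_jm_jx_j\,g(0)=0$. The equation $\sum m_ix_i=0$ excludes $|B|=1$. If $B=\{i,j\}$, the $i$th equation gives $m_jx_jg(x_ix_j)=0$, which is impossible. The equations indexed by $B$ now say that $(m|_B,x|_B,0)\in\cV_B$.

By Theorem~\ref{thm:param}, the locus $c=0$ in $\cV_B$ has dimension at most $|B|-1$. A point of $\cP$ with support $B$ is determined by a point of this locus and the remaining $n-|B|$ masses.
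\end{proof}

\section{Nondegeneracy and finiteness}

In this section we prove the main theorems. We write $\cV=\cV_{[n]}$ and $\cX=\cX_{[n]}$, and we denote by $p$ the projection $(m,x,c)\mapsto m$.

\subsection{Nondegeneracy}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $d=n-2$. By Lemmas~\ref{lm:generic} and~\ref{lm:pyramid}, the Zariski closure of $\Delta_d\cup p(\cP)$ is a proper algebraic subset of $\R^n$. Let $m$ lie outside it, and let $q$ be a Dziobek configuration for $m$ in $\R^d$. By Lemma~\ref{lm:normalization} we may take $q$ to be normalized. Since $m\notin p(\cP)$, the dependency $\delta$ of Lemma~\ref{lm:dziobek} has no zero coordinate, so $q$ is a frame. Theorem~\ref{thm:projective}(2) shows that $q$ is nondegenerate in $\R^d$.

Now regard $q$ as a configuration in $\R^d\oplus\R^e$. The quantities $\dot R_{ij}$ depend only on the component of $\dot q$ in $\R^d$. So \eqref{eq:kernel} splits into the equation already treated and the equation
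\[
0=\sum_j\omega_{ij}(v_i-v_j)=-\delta_i\sum_{k=1}^n\delta_kv_k
\]
for the components $v_i\in\R^e$. The latter says that $v_i=b+Aq_i$ for some $b\in\R^e$ and some linear map $A\colon\R^d\to\R^e$. This variation is induced by the translation $b$ and the skew-symmetric map $A-A^{\mathsf T}$ of $\R^d\oplus\R^e$.
\end{proof}

\subsection{The Lagrangian map}

We define $F$ and $u_i$ as functions of $(m,x)$ by substituting $R_{ij}=g(x_ix_j)$. Note that $\sum m_iu_i=2F$, and that $u_i>0$ when $x\in\cX$.

\begin{lemma}\label{lm:lagrangian}
\leavevmode
\begin{enumerate}
\item On $\cV$ we have $dF=\sum_iu_i\,dm_i$.
\item For fixed $m\in\R^n_+$, the map $u\colon\cX\to\R^n$ is a local analytic diffeomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $m_im_j\phi'(R_{ij})=\delta_i\delta_j$, we have $dF=\sum_iu_i\,dm_i+\sum_{i<j}\delta_i\delta_j\,dR_{ij}$. On $\cV$ the function $\sum_{i<j}\delta_i\delta_jR_{ij}=\frac c2\sum_i\delta_i$ vanishes. Its differential is $c\sum_id\delta_i+\sum_{i<j}\delta_i\delta_j\,dR_{ij}$, and $\sum_id\delta_i=0$. This proves (1).

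For (2), the variation $\dot x_i=\eta_ix_i$ gives $m_i\dot u_i=(Q\eta)_i$, and the operator $Q$ of \eqref{eq:Q} is invertible.
\end{proof}

\subsection{Finiteness outside codimension two}

\begin{proposition}\label{prop:codim2}
The set $Z\subset\R^n_+$ of masses over which $p\colon\cV\to\R^n_+$ has an infinite fiber has dimension at most $n-2$.
\end{proposition}
\begin{proof}
We have $\dim Z\leq n-1$, because $\dim\cV=n$. Suppose that equality holds.

\emph{Step 1: choice of a hypersurface.} For $B\subsetneq[n]$ with $|B|\geq3$, let $Y_B\subset\R_+^B$ be the image of the locus $c=0$ in $\cV_B$. Its dimension is at most $|B|-1$. Decompose each $Y_B$ into finitely many Nash submanifolds $Y$. Choose a Nash submanifold $Z_0\subset Z$ of dimension $n-1$ which, for each of the cylinders $Y\times\R_+^{[n]\setminus B}$, is either disjoint from it or contained in it.

These cylinders have dimension at most $n-1$. So if one of them contains $Z_0$, the two manifolds have the same tangent spaces along $Z_0$. Together with Lemma~\ref{lm:pyramid}, this gives the following implication:
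\begin{equation}\label{eq:cylinder}
(m,x,c)\in\cP,\quad m\in Z_0,\quad x_k=0\qquad\Longrightarrow\qquad e_k\in T_mZ_0 .
\end{equation}

\emph{Step 2: a straight segment.} Let $O$ be the interior of $p^{-1}(Z_0)$ in $\cV$. The set $p^{-1}(Z_0)\setminus O$ has dimension at most $n-1$, so its fibers are finite outside a subset of $Z_0$ of dimension at most $n-2$. All fibers of $p$ over $Z_0$ are infinite, and hence $p(O)$ has dimension $n-1$. By Sard's theorem there is a point $(m,x^0,c^0)\in O$ at which $p\colon O\to Z_0$ is a submersion.

Take a neighborhood of this point in which the fibers of $p$ are arcs, and let $\gamma$ be the arc over $m$. By Lemma~\ref{lm:lagrangian}(1), $F$ is constant on these arcs. So $F=f\circ p$ for a smooth function $f$ on an open subset of $Z_0$. The same lemma shows that, at every point of $\gamma$, the covector $\sum u_i\,dm_i$ restricts to $df$ on $T_mZ_0$. Therefore
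\[
u(\gamma)\subset u^0+\R\nu,
\]
where $u^0=u(m,x^0)$ and $\nu\neq0$ is normal to $Z_0$ at $m$.

From now on $m$ is fixed. Since $c$ is determined by $x$, we may regard $\gamma$ as an arc in $\cX$. By Lemma~\ref{lm:lagrangian}(2), $u(\gamma)$ contains a neighborhood of $u^0$ in the line $u^0+\R\nu$. As $\sum m_iu_i=2F$ is constant on $\gamma$, we have $\sum m_i\nu_i=0$. In particular, some $\nu_i$ is negative.

\emph{Step 3: continuation.} Lift the ray $u^0+t\nu$, $t\geq0$, through the local diffeomorphism $u\colon\cX\to\R^n$, starting at $x^0$. Let $x(t)$, $0\leq t<T$, be the maximal lift. We have $T<\infty$, because all $u_i$ are positive on $\cX$. The curve $x(t)$ is real analytic and lies on $\gamma$ for small $t$. The equalities in \eqref{eq:dziobek} are analytic conditions on $x$. Hence they hold for all $t<T$, with a suitable $c(t)$.

The quantities $m_j\phi(g(x_ix_j))\leq u_i$ are bounded on $[0,T)$. Since $\phi$ tends to infinity at both ends of $\R_+$, the products $x_ix_j$ with $i\neq j$ stay in a compact subset of $(-\infty,1)$. The identity
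\[
m_ix_i^2=-\sum_{j\neq i}m_jx_ix_j
\]
then shows that $x(t)$ is bounded. Let $x^*$ be a limit point of $x(t)$ as $t\to T$. It satisfies \eqref{eq:dziobek} for some $c^*$, and $u(x^*)=u^0+T\nu$.

\emph{Step 4: the endpoint.} If $x^*$ belonged to $\cX$, a local inverse of $u$ near $x^*$ would extend the lift beyond $T$. So $x^*_k=0$ for some $k$. On the other hand $x^*\neq0$, since $\sum m_iu_i(x^*)=\sum m_iu_i^0>0$. Thus $(m,x^*,c^*)\in\cP$, and \eqref{eq:cylinder} gives $\nu_k=0$. It follows that $u_k(x^*)=u_k^0>0$. But $x^*_k=0$ implies
\[
u_k(x^*)=\sum_{j\neq k}m_j\phi(1)=0,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmas~\ref{lm:normalization} and~\ref{lm:dziobek}, each similarity class of Dziobek configurations for $m$ gives a point of $\cV\cup\cP$ over $m$. This point determines the mutual distances, and hence the class. So if there are infinitely many classes, the fiber over $m$ is infinite in $\cV$ or in $\cP$. By Proposition~\ref{prop:codim2} and Lemma~\ref{lm:pyramid}, each possibility confines $m$ to a semialgebraic set of dimension at most $n-2$. We take the Zariski closure of the union of these two sets.
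\end{proof}

\begin{corollary}\label{cor:five}
Let $a=1$. There is an algebraic subset of $\R^5$ of codimension at least two such that, for all positive masses outside it and for every $d$, five bodies have finitely many similarity classes of central configurations in $\R^d$.
\end{corollary}
\begin{proof}
Albouy and Kaloshin \cite{AK12} prove that, for positive masses outside an algebraic subset of codimension two, there are finitely many classes of dimension at most two. Theorem~\ref{thm:B} covers dimension three. In dimension four the bodies are affinely independent. Then \eqref{eq:equilibrium} forces $\omega_{ij}=0$ for all $i\neq j$, so the configuration is a regular simplex.
\end{proof}

\end{document}
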